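\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pdr}{\partial}

\begin{document}
\title{The General Solution of the Classical\\ Yang--Mills Loop Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the linear equation $YW=0$ that represents classical Yang--Mills theory on loop space. Among Chen series with smooth, exponentially bounded coefficients, its solutions are exactly the limits of linear combinations of Wilson loops of $U(N)$ Yang--Mills fields. This holds in Euclidean and Minkowski space, with no smallness assumption. We also solve the self-dual equation and a Dirichlet problem.
\end{abstract}

\section{Classical Gauge Theories as Linear Equations}

The proposal to make the Wilson loop the unknown of gauge theory goes back to Makeenko, Migdal and Polyakov \cite{mm}. Rajeev \cite{rajeev} used Chen's iterated integrals \cite{chen} to express classical field equations as linear equations for a function $W$ on loop space. There are three theories to consider.

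Flat connections give $dW=0$. The solutions are the class functions on the fundamental group.

For self-dual connections, a Cauchy--Riemann equation was anticipated in \cite{rajeev}. This cannot be taken literally. The Wilson loop of an $SU(2)$ instanton is real and not locally constant, so no almost complex structure makes it holomorphic. The equation that does hold will be written $Y^-W=0$.

For the full theory, the result of \cite{rajeev} is that the Wilson loop of a Yang--Mills field satisfies a linear equation $YW=0$. This equation mentions neither a connection nor a gauge group. What are all its solutions? Do the Wilson loops of classical fields obey some linear relation that it has missed?

Several partial answers are known. If a function on path space is assumed to be the parallel transport of a connection, a linear equation for it is equivalent to the Yang--Mills equation \cite{agv}. Volkov proved an analogue for instantons \cite{volkov}. Dubin solved the scalar equation within an ansatz of area functionals \cite{dubin}. Migdal has proposed special solutions and interpreted them as averages over instantons, noting that no such average is actually reconstructed \cite{migdal}. The closest work is algebraic. Movshev and Schwarz showed that the covariant derivatives of the curvature at one point, modulo the field equations, generate a free algebra on the jets of Maxwell fields \cite{ms}; see also \cite{algebra}. This describes the formal Taylor series of solutions at a constant loop.

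We will describe the solutions as functions on loops of any size, in terms of actual unitary fields. They are the limits of linear combinations of Wilson loops of such fields (Theorem 1), and locally they are exact integrals over complex fields (Theorem 2). Finite action instantons do the same for the self-dual equation, up to an abelian term (Theorem 3). On suitable curved manifolds, finite series can be prescribed freely on the boundary (Theorem 4). The rank of the gauge group cannot be bounded, and convex combinations do not suffice even for positive solutions (Theorem 5).

\section{Wilson Loops and Chen Series}

Until Section 9, $X$ is either Minkowski space or an open subset of Euclidean space that is star-shaped about $0$. Its dimension is $d\ge2$. Paths are Lipschitz maps $[0,1]\to X$.

Let $B$ be a complex unital Banach algebra with a bounded trace $\tau$. For matrices, $\tau$ is the normalized trace. A $B$-valued one-form $A$ has curvature $F=dA+A\wedge A$ and parallel transport
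\[
U_A(\gamma)=\sum_{n\ge0}\int_{t_1\le\dots\le t_n}A(\dot\gamma(t_1))\cdots A(\dot\gamma(t_n))\,dt_1\cdots dt_n .
\]
The gauge transformation $A\mapsto gAg^{-1}+g\,dg^{-1}$ changes this to $g(\gamma(0))U_A(\gamma)g(\gamma(1))^{-1}$. The Wilson loop is the function $W_A=\tau(U_A)$ on closed paths.

By a \emph{Chen series} we mean a function on loops of the form
\[
W(\gamma)=\sum_{n\ge0}\int_{t_1\le\dots\le t_n}G_n(\dot\gamma(t_1),\dots,\dot\gamma(t_n))\,dt_1\cdots dt_n .
\]
Here $G_n$ is smooth on $X^n$, is a one-form in each variable, and is cyclically symmetric. For every compact $K$ and every $m$ we require constants $C,R$ such that
\begin{equation}\label{growth}
\|G_n\|_{K,m}\le CR^n .
\end{equation}
The norm is the supremum on $K^n$ of the derivatives of order at most $m$ in each variable. The constant $R$ may be arbitrarily large. This class contains the finite series, the Wilson loops of all smooth connections, and their averages over bounded families. Two series are equal if they agree as functions.

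Let $\gamma$ be a loop based at $x$. Let $\ell^{\mu\nu}_{r,s,t}$ go from $x$ to $x+re_\mu$, around the rectangle with sides $se_\mu,te_\nu$, and back to $x$. With $\eta$ the metric, put
\[
Y_\nu W(\gamma)=\sum_\mu\eta^{\mu\mu}\,\pdr_r\pdr_s\pdr_t\,W(\ell^{\mu\nu}_{r,s,t}\gamma)\big|_{0}.
\]
In Euclidean $\R^4$, let $Y^-W(\gamma)$ be the anti-self-dual part of $\pdr_s\pdr_tW(\ell^{\mu\nu}_{0,s,t}\gamma)|_0$. The mixed derivative of the transport around the rectangle is $F_{\mu\nu}$. Hence
\begin{equation}\label{Y}
Y_\nu W_A(\gamma)=\tau\big(D^\mu F_{\mu\nu}(x)U_A(\gamma)\big),\qquad
Y^-W_A(\gamma)=\tau\big(F^-(x)U_A(\gamma)\big).
\end{equation}
Thus $Y$ is the operator of \cite{rajeev}, with its last term read as a commutator.

For compact $K\subset X$, let $p_{K,k}(W)$ be the supremum of $|\pdr_{v_1}\cdots\pdr_{v_l}W(\gamma)|$ over $0\le l\le k$, loops in $K$ with $|\dot\gamma|\le k$, and closed variations with $|v_i|,|\dot v_i|\le1$. We write $W_j\to W$ for convergence in all these seminorms. It is convergence with all derivatives, uniformly on bounded families of loops. The equations $YW=0$ and $Y^-W=0$ therefore pass to limits.

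\begin{theorem}
A Chen series $W$ on $X$ satisfies $YW=0$ if and only if $W=\lim W_j$, where $W_j$ is a finite linear combination of Wilson loops of smooth $U(N)$ Yang--Mills fields, of various ranks $N$, on the coordinate ball of radius $j$. In four-dimensional Minkowski space these fields can be taken to be smooth solutions on all of space-time.
\end{theorem}

\begin{theorem}
Let $W$ be a Chen series with $YW=0$. Every point has a neighbourhood $O$ such that, for all loops in $O$,
\[
W(\gamma)=\int W_A(\gamma)\,d\mu(A).
\]
Here $\mu$ is a finite complex measure on $GL(N,\C)$ Yang--Mills fields on $O$, $N=1,2,\dots$, which are uniformly bounded in operator norm.
\end{theorem}

\section{Power Series in Noncommuting Variables}

A finite dimensional analogy shows how to proceed. For a linear equation with constant coefficients, Malgrange approximated all solutions by exponential polynomial solutions, and Ehrenpreis represented them as integrals of these \cite{me}. Our exponentials are path ordered, and the Yang--Mills fields replace the characteristic variety.

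As Malgrange did, we use duality. Fix $K$, $k$ and a ball of radius $j$ with $K$ in its interior. Let $\mathcal C$ be the completion, for $p_{K,k}$, of the space of Chen series defined near $K$. By the Hahn--Banach theorem and a diagonal choice, Theorem 1 reduces to the following statement:
\begin{quote}
$(*)$ If $T\in\mathcal C^*$ annihilates the Wilson loops of the unitary fields allowed in Theorem 1, and $YW=0$, then $T(W)=0$.
\end{quote}
The Leibniz rule and the volume of the simplex give
\begin{equation}\label{simplex}
p_{K,k}\Big(\int_{t_1\le\dots\le t_n}a_1\cdots a_n\Big)\le\frac{C^n}{n!}\prod_i\|a_i\|_{C^k(K)} .
\end{equation}
So $A\mapsto W_A\in\mathcal C$ is an entire function of a $B$-valued $C^k$ connection. Below, a Sobolev index $s$ is chosen large compared with $k$ and $d$, and a degree of differentiability $m$ large compared with $s$.

We need a way to carry scalar estimates over to $B$. Let $Z$ be a Banach space of complex functions or tensor fields, with continuous point evaluations. Let $Z[B]$ consist of the functions $\sum_if_i\beta_i$, where $f_i\in Z$, $\beta_i\in B$ and $\sum\|f_i\|\|\beta_i\|<\infty$. The infimum of these sums makes it a Banach space. A bounded multilinear map $M$ between such spaces extends, without increase of norm, by
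\[
M(f_1\beta_1,\dots,f_n\beta_n)=M(f_1,\dots,f_n)\,\beta_1\cdots\beta_n .
\]
To see that this is well defined, apply linear functionals on $B$ and treat one argument at a time. For the Sobolev and $C^s$ spaces that we use, $B$-valued $C^m$ functions embed continuously in $Z[B]$. Indeed, one can localize, extend to a torus and expand in a Fourier series. This also gives an expansion with smooth $f_i$.

Let $V$ be such a space of data, closed under complex conjugation. Consider
\[
u=\Theta(b)+M_2(u,u)+M_3(u,u,u),\qquad b\in V[B],\quad u\in Z[B],
\]
where $\Theta$ is a convergent series of multilinear maps with no constant term. For small $b$, iteration gives the unique small solution
\begin{equation}\label{S}
S(b)=\sum_{n\ge1}S_n(b,\dots,b),\qquad\|S_n\|\le C^n .
\end{equation}
The bound follows by comparison with the numerical equation in which every map is replaced by its norm. The maps $S_n:V^n\to Z$ do not depend on $B$.

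Suppose $S(b)$ is a connection near $K$, and $b=\sum f_i\beta_i$ is small. By (\ref{simplex}),
\begin{equation}\label{expand}
W_{S(b)}=\tau(1)+\sum_{n\ge1}\ \sum_{i_1,\dots,i_n}\tau(\beta_{i_1}\cdots\beta_{i_n})\,w_n(f_{i_1},\dots,f_{i_n}).
\end{equation}
The multilinear maps $w_n:V^n\to\mathcal C$ have exponentially bounded norms and do not depend on $B$. Since $\tau$ is a trace, we may take them cyclically symmetric.

\begin{lemma}
If $T\in\mathcal C^*$ annihilates the $n$th term of (\ref{expand}) for a dense set of $\mathfrak u(n)$-valued $b$, then $T\circ w_n=0$. For $n\ge2$, $\mathfrak{su}(n)$ suffices.
\end{lemma}

\begin{proof}
By continuity and complexification, the same holds for all $b$ with values in $\mathfrak{gl}_n$, respectively $\mathfrak{sl}_n$. We use a standard device from the theory of polynomial identities. With matrix units $e_{i,i+1}$ and indices modulo $n$, take
\begin{equation}\label{cycle}
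b=f_1e_{1,2}+f_2e_{2,3}+\dots+f_ne_{n,1}.
\end{equation}
The $n$th term of (\ref{expand}) is then $w_n(f_1,\dots,f_n)$.
\end{proof}

In particular, suppose smooth data are dense in $V$, and $T(W_{S(b)})=0$ for all small smooth anti-Hermitian matrix data. Scaling $b$ separates the terms of (\ref{expand}). It follows that $T(W_{S(b)})=0$ for all small $b\in V[B]$, whatever $B$ and $\tau$ are.

\section{From Loop Functions to Connections}

We next recover a connection from a solution. The idea is that of Giles' reconstruction theorem \cite{giles}, with a Banach algebra in place of matrices.

\begin{lemma}
Let $W$ be a Chen series, $X'\Subset X$ an open set star-shaped about $0$, and $m\ge2$. Then $W=W_A$ on loops in $X'$, for some $(B,\tau)$ and some $C^m$ connection $A$ in radial gauge. If $YW=0$, then $A$ can be taken to be a Yang--Mills field. If $Y^-W=0$, it can be taken self-dual.
\end{lemma}

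\begin{proof}
Let $K'\subset X$ be a compact neighbourhood of $\overline{X'}$, and give one-forms the seminorm $\|\cdot\|_{K',m+2}$. In the dual space, let $E$ be the closed span of the evaluations of derivatives of order at most $m+2$ at points of $K'$. By Taylor's theorem, the evaluation $\delta_\mu(x):a\mapsto a_\mu(x)$ is a $C^{m+1}$ function $X'\to E$.

Estimating one variable at a time shows that $G_n$ defines an $n$-linear form on $E$ of norm at most $\|G_n\|_{K',m+2}\le CR^n$. Let $B_0$ be the $\ell^1$ sum of the projective tensor powers of $E$, with the tensor product as multiplication. Put $A_\mu=R\delta_\mu$ and $\tau=\sum R^{-n}G_n$. Then $\tau$ is bounded, it is a trace by cyclic symmetry, and $W=W_A$.

Let $H\subset B_0$ be the closed span of the holonomies of loops at $0$. It is a unital subalgebra. Apply the gauge transformation $g(x)=U_A([0,x])$. Transport along any path becomes the old holonomy of a loop at $0$, so it lies in $H$. The new connection is a derivative of such transports, so it takes values in $H$. It is $C^m$ and in radial gauge.

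The set
\[
\mathcal N=\{h\in H:\ \tau(hh')=0\text{ for all }h'\in H\}
\]
is a closed two-sided ideal on which $\tau$ vanishes. The new holonomies of loops at any $x$ span a dense subspace of $H$. By (\ref{Y}), the equation $YW=0$ therefore says that $D^\mu F_{\mu\nu}(x)\in\mathcal N$. Likewise $Y^-W=0$ says that $F^-(x)\in\mathcal N$. Take $B=H/\mathcal N$.
\end{proof}

This connection may be large, and we have no reason to expect $B$ to have finite dimensional representations. We will reach it by analytic continuation along the dilations
\[
A_\lambda(x)=\lambda A(\lambda x),\qquad0\le\lambda\le1,
\]
which are again solutions.

\section{Euclidean Space}

Small solutions are parametrized by their boundary values. For compact groups the method is familiar \cite{um}.

\begin{lemma}
Let $\Omega$ be a compact connected Riemannian manifold with nonempty boundary and $H^1(\Omega,\pdr\Omega;\R)=0$. Let $V$ be the space of $H^{s-1/2}$ one-forms on $\pdr\Omega$. There is a series (\ref{S}) with the following properties.
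\begin{enumerate}
\item For small $b\in V[B]$, the form $S(b)\in H^s[B]$ is a Yang--Mills field whose pullback to $\pdr\Omega$ is $b$. It is anti-Hermitian if $b$ is.
\item Every small Yang--Mills field in $H^s[B]$ with pullback $b$ is gauge equivalent to $S(b)$.
\end{enumerate}
Smallness is unnecessary for coefficients in a closed nilpotent subalgebra.
\end{lemma}

\begin{proof}
Let $\iota^*$ be the pullback to the boundary and $\Delta$ the Hodge Laplacian. By Hodge theory with relative boundary conditions \cite{schwarz}, our hypothesis makes
\[
A\mapsto(\Delta A,\ \iota^*A,\ d^*A|_{\pdr\Omega})
\]
an isomorphism $H^s\to H^{s-2}\oplus H^{s-1/2}\oplus H^{s-3/2}$. Section 3 thus gives a unique small solution $A=S(b)$ of
\begin{equation}\label{fixed}
d_A^*F+d_Ad^*A=0,\qquad\iota^*A=b,\qquad d^*A|_{\pdr\Omega}=0 .
\end{equation}
The iteration uses only real operators and commutators, so it preserves anti-Hermitian forms.

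Put $\phi=d^*A$. The identity $d_A^*d_A^*F=0$ gives $d_A^*d_A\phi=0$, and $\phi$ vanishes on the boundary. Inverting the scalar Dirichlet Laplacian gives $\|\phi\|\le C\|A\|\|\phi\|$, with $\phi$ measured in $H^{s-1}[B]$. Hence $\phi=0$, and $A$ is a Yang--Mills field.

Conversely, let $A$ be a small Yang--Mills field. Seek $g=e^\xi$, with $\xi\in H^{s+1}[B]$ vanishing on the boundary, such that $d^*(gAg^{-1}+g\,dg^{-1})=0$. This reads $\Delta\xi=d^*A+\cdots$, where the omitted terms lie in $H^{s-1}[B]$ and are at least quadratic in $(A,\xi)$. It is solved by contraction. The transformed field is a small solution of (\ref{fixed}), so it equals $S(b)$.

In the nilpotent case all these iterations terminate.
\end{proof}

\begin{lemma}
A $B$-valued $C^m$ Yang--Mills field in radial gauge on a star-shaped Euclidean domain is real analytic.
\end{lemma}

\begin{proof}
Rescale a small ball about any point to the unit ball. The field becomes small, so it is gauge equivalent to a small solution $u$ of (\ref{fixed}).

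We use Angenent's parameter trick \cite{angenent}. Let $\chi$ be smooth and compactly supported in the open ball, with $\chi(0)=1$. For small $\xi\in\R^d$, the components of $u_\xi(x)=u(x+\chi(x)\xi)$ have the same boundary values as those of $u$. They satisfy the same differential equation, with $\pdr_\mu$ replaced by
\[
\pdr_\mu-\frac{\pdr_\mu\chi}{1+\xi\cdot\nabla\chi}\;\xi\cdot\nabla .
\]
For small complex $\xi$, contraction in $H^s[B]$ gives a unique small solution of this Dirichlet problem, holomorphic in $\xi$. Thus $u(\xi)=u_\xi(0)$ is analytic near $0$.

The field is therefore analytic in some gauge near each point. In such a gauge, transport along a segment is analytic in the endpoints. The transition function between two such gauges is analytic too, since $g(y)=U'([x,y])^{-1}g(x)U([x,y])$. In radial gauge, transport along a short segment $[x,y]$ is the holonomy of the triangle $0,x,y$. Locally in $(x,y)$ this is a finite product of analytic factors. Differentiating at $y=x$ proves the lemma.
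\end{proof}

\begin{proof}[Proof of $(*)$ in the Euclidean case]
Apply Lemma 3 to the closed ball of radius $j$. Small anti-Hermitian matrix data give unitary fields, smooth in the interior by elliptic regularity. By Lemma 1, $T(W_{S(b)})=0$ for all small $b\in V[B]$.

Take $A$ from Lemma 2, with $K\subset X'$. For small $\lambda$, the field $A_\lambda$ is defined and small on the whole ball. Lemma 3 then gives $T(W_{A_\lambda})=0$. By Lemma 4 and (\ref{simplex}), $T(W_{A_\lambda})$ is real analytic in $\lambda$ on $[0,1]$. So it vanishes at $\lambda=1$, where it equals $T(W)$.
\end{proof}

\section{Minkowski Space}

Now solutions need not be analytic in space-time. They do depend holomorphically on their Cauchy data, and this is enough. We work on
\[
\Lambda=\{(t,x):\ |t|\le t_0,\ |x|\le2t_0-|t|\},\qquad t_0>j,
\]
whose initial slice we call $\Sigma$.

In temporal gauge, regard $u=(A_i,E_i,F_{il})$ as independent unknowns, as in \cite{segal}:
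\begin{equation}\label{evolve}
\pdr_tA_i=E_i,\qquad\pdr_tE_i=\sum_lD_lF_{li},\qquad\pdr_tF_{il}=D_iE_l-D_lE_i .
\end{equation}
This has the form $\pdr_tu=Lu+Q(u,u)$. The linear part is symmetric hyperbolic with propagation speed one, and $Q$ contains no derivatives. The constraints are
\[
F_{il}=\pdr_iA_l-\pdr_lA_i+[A_i,A_l],\qquad\sum_iD_iE_i=0 .
\]
The two sides of the first have the same time derivative. Given the first, the second has time derivative $\sum D_iD_lF_{li}=0$. So both propagate, and constrained solutions of (\ref{evolve}) are exactly the Yang--Mills fields in temporal gauge.

Fix $r\ge\max(k,2)$ and $s>r+d$. Let $Z$ consist of the restrictions to $\Lambda$ of functions with $\pdr_t^lu\in C([-t_0,t_0];H^{s-l}(\R^{d-1}))$ for $l\le r$. For $\kappa\ge1$ it has the equivalent norms
\[
\|u\|_\kappa=\inf\sum_{l\le r}\kappa^{-l}\sup_te^{-\kappa|t|}\|\pdr_t^lu(t)\|_{H^{s-l}},
\]
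the infimum being over extensions. The operator $If(t)=\int_0^te^{(t-t')L}f(t')\,dt'$ acts on $Z$, by finite propagation speed. With $C$ independent of $\kappa$,
\[
\|fg\|_\kappa\le C\|f\|_1\|g\|_\kappa,\qquad\|If\|_\kappa\le C\kappa^{-1}\|f\|_\kappa .
\]
The first estimate holds because each $H^{s-l}$ is an algebra. The second follows by integrating the weight and using $\pdr_t^lIf=L^lIf+\sum_{i<l}L^{l-1-i}\pdr_t^if$.

Both estimates pass to $Z[B]$. For \emph{any} $u,u'\in Z[B]$, the map
\[
v\mapsto I\big(Q(u,v)+Q(v,u')\big)
\]
therefore has norm less than one when $\kappa$ is large. It follows that $\Psi(u)=u-IQ(u,u)$ is injective and has invertible derivative everywhere. So $\Psi$ maps $Z[B]$ biholomorphically onto an open set.

Next we parametrize the constraints. Let $V$ consist of pairs $b=(a_i,e_i)$ of class $C^{s+1}$ on $\Sigma$. On $\Sigma$ put $A_i=a_i$, let $F_{il}$ be its curvature, put $E_i=e_i$ for $i\ge2$, and solve
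\[
\pdr_1E_1+[a_1,E_1]=-\sum_{i\ge2}D_ie_i,\qquad E_1=e_1\ \text{ on }x^1=0 .
\]
Iterating this linear ordinary differential equation gives a series whose $n$-linear term has norm at most $C^n/n!$ into $C^s(\Sigma)$. The resulting data satisfy the constraints. If $b$ already satisfies Gauss' law, then $E_1=e_1$.

Let $\Theta(b)\in Z[B]$ be the solution of $\pdr_tu=Lu$ with these initial values. It is entire in $b$. Then $\Psi^{-1}\Theta(b)$ is defined and holomorphic on an open set $\mathcal U\subset V[B]$. Its $A$-component $S(b)$ is a Yang--Mills field, and has the form (\ref{S}) near $0$.

\begin{proof}[Proof of $(*)$ in the Minkowski case]
Small smooth anti-Hermitian matrix data give unitary solutions on $\Lambda$. These are smooth, by the usual propagation of regularity for (\ref{evolve}).

When $d=4$, extend $b$ smoothly to $\R^3$ and solve the constraints there in the same way. For a compact gauge group, smooth constrained data on $\R^3$ have a global smooth development. This is the theorem of Eardley and Moncrief, in the form without decay conditions due to Chru\'sciel and Shatah \cite{global}. In temporal gauge the development agrees with $S(b)$ on $\Lambda$, because $\Psi$ is injective.

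In every dimension, then, Lemma 1 shows that the holomorphic function $b\mapsto T(W_{S(b)})$ vanishes near $0\in V[B]$. It vanishes on the whole component of $\mathcal U$ containing $0$.

Take $A$ from Lemma 2 on a ball containing $\Lambda$, and put it in temporal gauge. The Cauchy data $b_\lambda$ of $A_\lambda$ form a continuous path in $V[B]$ starting at $0$. By Duhamel's formula, $b_\lambda\in\mathcal U$ and $S(b_\lambda)=A_\lambda$. Hence $T(W)=T(W_{S(b_1)})=0$.
\end{proof}

This completes the proof of Theorem 1.

\section{Exact Superpositions}

The matrices (\ref{cycle}) also provide an explicit measure.

\begin{proof}[Proof of Theorem 2]
Move the point to the origin, apply Lemma 2 on a ball, and rescale. In either signature we may then assume that $W=W_{S(b)}$, where $b=\sum f_i\beta_i$, the $f_i$ are smooth with norm one, and $\delta=\sum\|\beta_i\|$ is as small as we wish. Let $\rho=1/(2C)$, with $C$ as in (\ref{S}), and arrange that $\delta<\rho$.

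For a word $J=(i_1,\dots,i_n)$, let $b_J$ be the matrix (\ref{cycle}) built from $f_{i_1},\dots,f_{i_n}$. Then $S_l(b_J,\dots,b_J)$ has at most one nonzero entry in each row and column, of norm at most $C^l$. So $A_{J,z}=S(zb_J)$ converges for $|z|<1/C$, whatever the size $n$. On $|z|=\rho$ its operator norm is bounded independently of $J$. It solves the Yang--Mills equation for small $z$, and hence on the whole disc.

The coefficient of $z^n$ in its Wilson loop is $w_n(f_{i_1},\dots,f_{i_n})$. By Cauchy's formula, (\ref{expand}) becomes
\[
W=\tau(1)+\sum_{n\ge1}\sum_{|J|=n}\tau(\beta_{i_1}\cdots\beta_{i_n})\oint_{|z|=\rho}W_{A_{J,z}}\,\frac{dz}{2\pi iz^{n+1}} .
\]
The constant is a point mass at the trivial connection. The total variation of the remaining terms is at most $\|\tau\|\sum_n(\delta/\rho)^n<\infty$.
\end{proof}

\section{Instantons}

By an instanton we mean a smooth self-dual $SU(N)$ field of finite action on all of $\R^4$.

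\begin{theorem}
A Chen series $W$ on a star-shaped domain in Euclidean $\R^4$ satisfies $Y^-W=0$ if and only if
\[
W(\gamma)=\oint_\gamma\omega+\lim_jW_j(\gamma),
\]
where $\omega$ is a smooth complex one-form with $(d\omega)^-=0$, and the $W_j$ are finite linear combinations of Wilson loops of instantons, converging in the sense of Section 2.
\end{theorem}

Fix a closed ball about $0$ with $K$ in its interior. Let $V$ be the space of $H^s$ one-forms $f$ on it with $(df)^-=0$. We will produce weak fields on the ball from small instantons outside it. This idea comes from the dilute solutions of Christ, Weinberg and Stanton and from Donaldson's approximation theorem \cite{dilute}.

\begin{lemma}
Let $N\ge2$. For a dense set of $\mathfrak{su}(N)$-valued $a$ with components in $V$, there are instantons that equal $\epsilon a+O(\epsilon^2)$ on the ball, in a suitable gauge, as $\epsilon\downarrow0$.
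\end{lemma}

\begin{proof}
Write points as quaternions $x=x^\mu\sigma_\mu$ acting on $\C^2$, oriented so that $dx\wedge d\bar x$ is self-dual. Let $p=\mathrm{diag}(p_1,\dots,p_c)$ consist of distinct points outside the ball. Let $M=M_\mu\otimes\sigma_\mu$ with $M_\mu$ Hermitian of size $c$, and let $v=(v_1,\dots,v_c)$ with $v_i:\C^2\to\C^N$. Put
\[
\Xi(x)=\begin{pmatrix}\sqrt\epsilon\,v\\ p+\epsilon M-x\end{pmatrix}.
\]
The ADHM construction \cite{adhm} states that $\ker\Xi^\dagger$ carries an instanton if $\Xi^\dagger\Xi$ is everywhere invertible and is scalar on the factor $\C^2$. If $\pi$ denotes the part traceless on $\C^2$, the second condition is
\[
\pi(v^\dagger v+p^\dagger M+M^\dagger p+\epsilon M^\dagger M)=0 .
\]

At $\epsilon=0$, the $(i,l)$ block of this equation is
\[
\pi\big(v_i^\dagger v_l+(\bar p_i-\bar p_l)M_{il}\big)=0 .
\]
The diagonal equations hold when each $v_i$ is a nonzero multiple of an isometry, and their derivatives in $v_i$ are onto. For $i<l$, the block $M_{il}$ is an arbitrary complex $2\times2$ matrix. So the other equations can be solved, and their derivatives in $M_{il}$ are onto. The implicit function theorem gives solutions depending smoothly on small $\epsilon$.

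For small $\epsilon>0$, every $\Xi(x)$ is injective. Indeed, the lower row forces a unit null vector to lie within $O(\epsilon)$ of a single block $i$, and $v_i$ is injective.

On the ball put $u=((p+\epsilon M-x)^\dagger)^{-1}v^\dagger$. In the orthonormal frame $\binom{1}{-\sqrt\epsilon u}(1+\epsilon u^\dagger u)^{-1/2}$, the connection is $\frac\epsilon2(u^\dagger du-du^\dagger u)+O(\epsilon^2)$. A further gauge transformation $e^{-\epsilon\chi}$ gives the leading coefficient
\[
a=d\chi+\sum_iv_i\,\frac{\mathrm{Im}(\bar q_i\,dq_i)}{|q_i|^4}\,v_i^\dagger,\qquad q_i=p_i-x .
\]

The closure of the set of these $a$ is a convex cone, since two lists of points can be joined after a small displacement. Up to a constant, the three components of $\mathrm{Im}(\bar q_i\,dq_i)/|q_i|^4$ are the dipoles $d^*(\theta^\alpha|x-p_i|^{-2})$. Here the $\theta^\alpha$ are a basis of constant anti-self-dual forms. Replacing $v_i$ by $v_ig$, with $g\in SU(2)$, rotates the imaginary quaternions $\sigma_\alpha$. Rotations span the real $3\times3$ matrices and have average zero, so they generate that whole space as a convex cone. Also, the matrices $v_i\sigma_\alpha v_i^\dagger$ span $\mathfrak{su}(N)$ as $v_i$ varies. Our cone therefore contains any dipole or real exact form, multiplied by any element of $\mathfrak{su}(N)$.

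It remains to show that dipoles and exact forms span a dense subspace of $V$. By dilation and mollification, we may assume that $f\in V$ is a smooth solution on a larger ball. The operator $(\chi,\Phi)\mapsto d\chi+d^*\Phi$, with $\Phi$ anti-self-dual, is elliptic with constant coefficients. Applying its fundamental solution to a cutoff of $f$ gives $f=d\chi+d^*\Phi$ near our ball. There $\frac12\Delta\Phi=(df)^-=0$. By Green's formula on a slightly larger sphere, each component of $\Phi$ is a $C^\infty$ limit of combinations of the functions $|x-p|^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Sufficiency follows from (\ref{Y}). For necessity, note that the area derivative $\pdr_s\pdr_tW$ at constant loops is $dG_1$. So $\omega=G_1$ satisfies $(d\omega)^-=0$. After subtracting $\oint\omega$, Lemma 2 gives a self-dual connection with $\tau(F)=0$.

On the ball, $P=2d^*\Delta^{-1}$ is a right inverse of $d^-:f\mapsto(df)^-$, where $\Delta^{-1}$ is the componentwise Dirichlet inverse. Define $S(b)$, for small $b\in V[B]$, by
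\[
A=b-P(A\wedge A)^- .
\]
Every small self-dual field is $S(b)$ for $b=(1-Pd^-)A$. If $\tau(F)=0$, then $\tau(b)=\tau(A)$ is closed. The term $n=1$ of (\ref{expand}), which is $\oint\tau(b)$, then vanishes. This applies in particular to instantons.

Let $T$ annihilate the Wilson loops of all instantons, including the trivial one. Suppose $n\ge2$ is least with $T\circ w_n\ne0$. Insert the instantons of Lemma 5, divide by $\epsilon^n$, and let $\epsilon\to0$. Lemma 1 gives $T\circ w_n=0$, a contradiction. Hence $T(W_{A_\lambda})=0$ for small $\lambda$. Self-dual fields are Yang--Mills fields, so Lemma 4 continues this to $\lambda=1$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\section{Boundary Values and Positivity}

How much freedom is there in a solution? For finite series there is an exact answer, which also holds on curved spaces. There $Y$ is defined in normal coordinates at the base point, so that (\ref{Y}) remains true.

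\begin{theorem}
Let $\Omega$ be as in Lemma 3. Every finite Chen series on $\pdr\Omega$ is the restriction of exactly one finite Chen series on $\Omega$ satisfying $YW=0$.
\end{theorem}

\begin{proof}
Let the boundary series have length $n$. Use the construction of $B_0$ in Lemma 2 on $\pdr\Omega$, discarding tensors of degree above $n$. It represents the series as $W_b$, where $b$ takes values in a nilpotent algebra. Then $W_{S(b)}$ is a solution of length at most $n$ with the required restriction. Its coefficients are obtained by applying tensor products of the $S_l$ to the given ones. These operators do not depend on $s$, so the coefficients are smooth.

For uniqueness, let $W$ be a finite solution vanishing on boundary loops. Represent it in the same way as $W_A$, with $A$ nilpotent. The cohomological hypothesis implies that $\pdr\Omega$ is connected. Fix $x_0\in\pdr\Omega$. Let $H$ and $H_\pdr$ be the closed spans of the holonomies of loops at $x_0$ in $\Omega$ and in $\pdr\Omega$. Then $\tau$ vanishes on $H_\pdr$.

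On a finite cover by coordinate balls and half-balls, choose smooth families of paths $\sigma_i(x)$ from $x_0$ to $x$, lying in the boundary whenever $x$ does. With a partition of unity, put
\[
g(x)=\sum_i\chi_i(x)\,U_A(\sigma_i(x)).
\]
This is unipotent, hence invertible. For any path $\sigma$ from $x_0$ to $x$, the element $g(x)U_A(\sigma)^{-1}$ and its inverse lie in $H$. They lie in $H_\pdr$ if $\sigma$ is a boundary path. So after the gauge transformation $g$, the connection takes values in $H$ and its boundary value $b$ takes values in $H_\pdr$.

As in Lemma 2, the connection is a Yang--Mills field in $H/\mathcal N$. By Lemma 3 it is gauge equivalent to $S(b)$. The holonomies of $S(b)$ lie in the closure of the image of $H_\pdr$, where $\tau$ is zero. Thus $W=0$.
\end{proof}

Uniqueness can fail for infinite series. On the unit disc, the solution $\exp\big(i\oint(x\,dy-y\,dx)\big)-1$ vanishes on all boundary loops.

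The freedom in boundary values also shows that two natural strengthenings of Theorem 1 are false. Call $W$ \emph{positive} if it equals one on constant loops and the matrix $W(\gamma_i^{-1}\gamma_l)$ is positive semidefinite for any loops with a common base point. Averages of unitary Wilson loops are positive.

\begin{theorem}
Let $X$ be the open Euclidean unit ball, with $d\ge3$.
\begin{enumerate}
\item For each $N$, some Chen series solving $YW=0$ is not a pointwise limit of linear combinations of Wilson loops of rank at most $N$.
\item Some positive Chen series solving $YW=0$ is not a pointwise limit of convex combinations of Wilson loops of unitary connections of finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_c$ be small self-adjoint elements of a von Neumann algebra with a faithful normal tracial state. Choose real one-forms $f_l$ supported in disjoint small discs of the boundary sphere. Since $d\ge3$, we can choose these together with boundary loops $\gamma_l$ at a common point, so that $\gamma_l$ meets only the $l$th disc and $\oint_{\gamma_l}f_l=1$. The field $A=S(i\sum f_la_l)$ is anti-Hermitian, and $U_A(\gamma_l)=e^{ia_l}$. Its Wilson loop is a positive solution. It is a Chen series on $X$ by Lemma 4.

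By the Amitsur--Levitzki theorem \cite{al}, the alternating sum of the products of $2N$ matrices in all orders vanishes identically in size at most $N$, but not in size $N+1$. Limits of combinations of rank at most $N$ therefore satisfy
\[
\sum_{\pi\in S_{2N}}\mathrm{sgn}(\pi)\,W(\gamma_{\pi(1)}\cdots\gamma_{\pi(2N)}\gamma_{2N+1})=0
\]
for loops with a common base point. Unitaries near the identity span all matrices. So suitable $a_l$ of size $N+1$ violate this identity. They still do so when the loops are shrunk slightly into $X$. This proves the first part.

The negative solution of Connes' embedding problem \cite{mip} provides a tracial von Neumann algebra with finitely many self-adjoint generators $a_l$ and no trace-preserving embedding in a tracial ultraproduct of matrix algebras. Scale the generators to be small, and form $A$ as above.

Rational convex combinations of Wilson loops are Wilson loops of direct sums. If the second part failed, we would therefore have $W_A=\lim W_{A_j}$ pointwise, with $A_j$ unitary of finite rank. For loops at $0$, the assignment $U_A(\gamma)\mapsto(U_{A_j}(\gamma))_j$ preserves the traces of all words. It extends to an embedding of the von Neumann algebra of these holonomies in an ultraproduct. By norm continuity, that algebra contains all the $e^{ia_l}$, conjugated by one fixed radial transport. This is a contradiction.
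\end{proof}

All these results concern smooth coefficients obeying (\ref{growth}). They do not cover the area-law solutions proposed in \cite{migdal}, or the Green's functions of the quantum theory, which are singular at coincident points. The renormalization problem posed in \cite{rajeev} is not settled here.

\begin{thebibliography}{99}
\bibitem{mm} Yu. M. Makeenko and A. A. Migdal, Phys. Lett. B88 (1979) 135; A. M. Polyakov, Nucl. Phys. B164 (1980) 171.
\bibitem{rajeev} S. G. Rajeev, \emph{Yang--Mills theory on loop space}, hep-th/0401215.
\bibitem{chen} K. T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977) 831.
\bibitem{agv} L. Accardi, P. Gibilisco and I. V. Volovich, \emph{The L\'evy Laplacian and the Yang--Mills equations}, Rend. Lincei 4 (1993) 201. See also L. Gross, J. Funct. Anal. 63 (1985) 1.
\bibitem{volkov} B. O. Volkov, \emph{L\'evy Laplacians and instantons on manifolds}, arXiv:1909.13312.
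\bibitem{dubin} A. Dubin, \emph{The gauge string solution of the $D\ge3$ Yang--Mills loop equations}, hep-th/0101182.
\bibitem{migdal} A. Migdal, \emph{Geometric QCD I}, arXiv:2511.13688; \emph{Superloop equations and minimal surfaces I}, arXiv:2608.02262, Section 6.5.
\bibitem{ms} M. Movshev and A. Schwarz, \emph{Algebraic structure of Yang--Mills theory}, hep-th/0404183; M. Movshev, \emph{On deformations of Yang--Mills algebras}, hep-th/0509119.
\bibitem{algebra} A. Connes and M. Dubois-Violette, \emph{Yang--Mills algebra}, math/0206205; E. Herscovich and A. Solotar, \emph{Representation theory of Yang--Mills algebras}, arXiv:0807.3974.
\bibitem{me} B. Malgrange, Ann. Inst. Fourier 6 (1956) 271; L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley (1970).
\bibitem{giles} R. Giles, Phys. Rev. D24 (1981) 2160.
\bibitem{um} K. Uhlenbeck, Comm. Math. Phys. 83 (1982) 31; A. Marini, Comm. Pure Appl. Math. 45 (1992) 1015.
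\bibitem{schwarz} G. Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer (1995).
\bibitem{angenent} S. Angenent, Proc. Roy. Soc. Edinburgh A115 (1990) 91.
\bibitem{segal} I. Segal, J. Funct. Anal. 33 (1979) 175; J. Ginibre and G. Velo, Comm. Math. Phys. 82 (1981) 1.
\bibitem{global} D. M. Eardley and V. Moncrief, Comm. Math. Phys. 83 (1982) 171 and 193; P. T. Chru\'sciel and J. Shatah, Asian J. Math. 1 (1997) 530.
\bibitem{dilute} N. H. Christ, E. J. Weinberg and N. K. Stanton, Phys. Rev. D18 (1978) 2013; S. K. Donaldson, \emph{The approximation of instantons}, Geom. Funct. Anal. 3 (1993) 179.
\bibitem{adhm} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, Phys. Lett. A65 (1978) 185.
\bibitem{al} S. A. Amitsur and J. Levitzki, Proc. Amer. Math. Soc. 1 (1950) 449.
\bibitem{mip} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{MIP$^*$=RE}, arXiv:2001.04383.
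\end{thebibliography}
\end{document}
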